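\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Zi}{\Z/p^\infty}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\sph}[1]{\langle #1\rangle}

\title{The Hurewicz kernel for $K_n$ and the Bott element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-theory, Hurewicz homomorphism, Bott element}
\subjclass{19D55, 19F27, 55P47}

\begin{document}

\begin{abstract}
We determine the odd part of the kernel of the Hurewicz homomorphism $K_n(R)\to H_n(\GL(R),\Z)$ when $R$ is a number field or its ring of integers: it consists of the elements of odd order killed by $\fl{n/2}!$. For an arbitrary field we give explicit generators of the $p$-part of the kernel, provided that $2p$ does not divide $n+1$ and that the field contains $\sqrt{-1}$ if $p=2$.
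\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a ring and let $h_n:K_n(R)\to H_n(\GL(R),\Z)$ be the Hurewicz homomorphism. Its kernel is a torsion group, and is trivial for $n\leq 2$. Suslin proved that $\Ker(h_3)=\{-1\}\cdot K_2(F)$ for an infinite field $F$ (\cite[Corollary 5.2]{suslin}). The problem of describing the kernel in higher degrees was taken up by Arlettaz (\cite{arl:hur}, \cite{arl:survey}), who bounded its exponent for all rings. For number rings, Soul\'e's Chern classes (\cite{soule}) and the Quillen--Lichtenbaum theorem show that the odd part of the kernel is killed by $\fl{n/2}!$. Ausoni (\cite{ausoni}) computed $h_n$ on those summands of $K_n(\Z)$ that were then known. To our knowledge, the kernel has not been determined for the even $K$-groups of $\Z$ in general, nor for general fields in any degree $n\geq 4$.

Theorem \ref{thm:ring} below solves the problem at all odd primes for number fields and their rings of integers: an element of odd order dies in homology if and only if it is killed by $\fl{n/2}!$. No hypothesis such as Vandiver's conjecture is needed. Theorem \ref{thm:main} treats an arbitrary field $F$ and a prime $p$, where $\sqrt{-1}\in F$ if $p=2$. If $2p\nmid n+1$, and so for all even $n$, the $p$-part of the kernel is generated by the transfers of products $\{a_1,\ldots,a_k\}\cdot v$, where $v\in K_{2j-1}$ is a cyclotomic torsion class killed by both $\fl{n/2}!$ and $p^{\fl{j/(p-1)}}$. For example, if $\sqrt{-1}\in F$ then $\Ker(h_4)$ is the subgroup of $K_4(F)$ killed by $2$.

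Two cases are not settled here. We do not treat the prime $2$ in the absence of $\sqrt{-1}$. When $2p\mid n+1$, we obtain for general fields only an upper and a lower bound, whose quotient is killed by $(n+1)/2$.

Section \ref{sec:review} assembles what we need about topological $K$-theory and the $K$-theory of fields; the description of the latter is essentially due to Kahn (\cite{kahn:duke}, \cite{kahn:semi}). In section \ref{sec:D} we state the theorems and bound the kernel from above by means of characteristic classes. The main point is the opposite inclusion, proved in section \ref{sec:bott}. There the Hurewicz image of a product of Bott elements is evaluated as a Pontryagin product, a device used in degree $3$ by Hutchinson (\cite{hut}). The formalism is modelled on the Hopf ring of Ravenel and Wilson (\cite{rw}), and our use of Witt vectors is akin to that of Goerss (\cite{goerss}). Related divisibility results for the connective covers of $BU$ and $U$ are due to Singer (\cite{singer}).

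\section{Review of some known results}\label{sec:review}

We fix a prime $p$. We write $A\{p\}$ for the $p$-primary torsion of an abelian group $A$, $Z^\wedge$ for the $p$-completion of a spectrum $Z$, and $\Omega_0^\infty Z$ for the base point component of its infinite loop space. A field is \emph{admissible} if its characteristic is not $p$ and it contains $\sqrt{-1}$ when $p=2$. The $K$-groups of a field of characteristic $p$ have no $p$-torsion (\cite{gl}), so the first condition loses nothing.

\subsection{Topological $K$-theory}
Let $ku$ and $KU$ denote the $p$-\emph{completed} connective and periodic complex $K$-theory spectra, so that $\pi_*ku=\Z_p[\beta]$. For an integer $q>1$ prime to $p$, the Adams operation $\psi=\psi^q$ is a ring map with $\psi(\beta)=q\beta$. There is a map $f:ku\to\Sigma^2ku$ with $\beta f=\psi-1$. Let $J_q$ be its fibre. For $j\geq1$, the group $\pi_{2j-1}J_q\cong\Z_p/(q^j-1)$ is generated by the image of $\beta^{j-1}$ under $\Sigma ku\to J_q$.

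\begin{lem}\label{lem:classes}
Let $N=k+2j\geq2$, with $k,j\geq0$. Then $H^N(\Omega_0^\infty\Sigma^kku,\Z_p)$ contains primitive classes whose values on $\beta^j\in\pi_N$ are $p^{\fl{j/(p-1)}}$ and $\fl{N/2}!$ respectively.
\end{lem}
\begin{proof}
The first is a unit multiple of Adams' integral Chern character, which is a stable class (\cite{adams}). For the second, map to $\Omega_0^\infty\Sigma^kKU$, the $p$-completion of $BU$ or $U$. By Bott's theorem the Newton class $s_m\in H^{2m}(BU)$ and the primitive generator of $H^{2m+1}(U)$ both take the value $\pm m!$ on a generator of the homotopy group.
\end{proof}

Let $\mathrm{E}(T)=\exp(\sum_{a\geq0}T^{p^a}/p^a)\in\Z_{(p)}[[T]]$ be the Artin--Hasse exponential. Define $\theta_i\in H^{2i}(BU,\Z_{(p)})$ by $1+c_1t+c_2t^2+\cdots=\prod_i\mathrm{E}(\theta_it^i)$. Then $\theta_m\equiv c_m$ modulo decomposables, so $\theta_m$ takes the value $\pm(m-1)!$ on a generator of $\pi_{2m}$. Taking logarithms gives
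\begin{equation}\label{eq:theta}
(-1)^{m-1}s_m/m=\sum_{p^a\mid m}\theta_{m/p^a}^{p^a}/p^a .
\end{equation}

\subsection{The $K$-theory of number rings}
Let $R_\infty=\Z[1/p,\mu_{p^\infty}]$, with its action of $\Z_p^\times$. Let $\Gamma$ be an open subgroup of $\Z_p^\times$, contained in $1+4\Z_2$ if $p=2$, and let $R_\Gamma\subset R_\infty$ be the ring of invariants. Choose an integer $q>1$ which generates $\Gamma$ topologically.

\begin{prop}\label{prop:cyc} Let $j\geq1$.
\begin{enumerate}
\item The Bockstein $\partial$ and extension of scalars to $\bar\Q$ give isomorphisms
\[
K_{2j-1}(R_\Gamma)\{p\}\cong K_{2j}(R_\Gamma;\Zi)\cong\Zi(j)^\Gamma .
\]
\item There is a map $ku\to K(R_\infty)^\wedge$ sending the powers of $\beta$ to those of the Bott element.
\item There is a map $J_q\to K(R_\Gamma)^\wedge$ sending $\pi_{2j-1}J_q$ isomorphically onto $K_{2j-1}(R_\Gamma)\{p\}$.
\end{enumerate}
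\end{prop}
\begin{proof}
For (1), see \cite[VI.2 and VI.8]{weibel}. Snaith's theorem gives a $\Z_p^\times$-equivariant ring map $KU\to L_{K(1)}K(R_\infty)$ sending $\beta$ to the Bott element, and $L_{K(1)}K(R_\Gamma)$ is the fibre of $\gamma-1$ on the target, where $\gamma\in\Gamma$ corresponds to $q$ (see \cite{bcm}, \cite{dm}). The rings $R_\Gamma$ have no $p$-torsion in their Brauer groups, since their fraction fields have only one place above $p$. By the Quillen--Lichtenbaum theorem, $K(R)^\wedge$ is therefore the connective cover of $L_{K(1)}K(R)$ for $R=R_\Gamma$, and hence also for $R=R_\infty$. Taking fibres and connective covers gives the two maps. By (1), the second is an isomorphism on $\pi_{2j}(-;\Zi)$, and (3) follows.
\end{proof}

Let $E$ be an admissible field, and fix a homomorphism $R_\infty\to E(\mu_{p^\infty})$. Any $u\in H^0(E,\Zi(j))$, $j\geq1$, is fixed by some $\Gamma$ as above which contains $\mathrm{Gal}(E(\mu_{p^\infty})/E)$. Then $R_\Gamma$ maps to $E$, so (1) provides an element $\tilde u\in K_{2j}(E;\Zi)$ of the same order as $u$, depending additively on $u$. For $j=0$ we put $\tilde u=u$. The classes $\partial\tilde u\in K_{2j-1}(E)$ are those studied by Harris and Segal (\cite{hs}). For $j=1$ they are the $p$-power roots of unity of $E$.

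For rings of integers we will also use a theorem of Dwyer and Mitchell. Let $\Lambda=KU^0(KU)=\Z_p[[\Z_p^\times]]$.

\begin{thm}[\cite{dm}]\label{thm:dm}
Let $p$ be odd, let $F$ be a number field and let $R=\mathcal O_F[1/p]$. Let $\mathfrak p$ be a prime of $R$ whose norm generates $\mathrm{Gal}(F(\mu_{p^\infty})/F)$ topologically, and let $Z'$ be the fibre of $L_{K(1)}K(R)\to L_{K(1)}K(R/\mathfrak p)$. Then $KU^0(Z')=0$, and $KU^1(Z')$ is a finitely generated $\Lambda$-module of projective dimension at most $1$.
\end{thm}

\subsection{Galois cohomology and $K$-theory with torsion coefficients}
Let $F$ be admissible and let $F_\infty=F(\mu_{p^\infty})$. We use the norm residue theorem (\cite{voe}) and its standard consequences (\cite[VI.4]{weibel}).

\begin{lem}[Kahn, \cite{kahn:duke}]\label{lem:kahn} Let $k,j\geq0$.
\begin{enumerate}
\item Each element of $H^k(F,\Zi(k+j))$ killed by $p^\nu$ is a sum of terms $\mathrm{cor}_{E/F}(s\cup u)$, where $F\subset E\subset F(\mu_{p^\nu})$, $s\in K_k^M(E)$, and $u\in H^0(E,\Zi(j))$ is killed by $p^\nu$.
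\item The restriction $H^k(F,\Zi(k+j))\to H^k(F_\infty,\Zi(k+j))$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $G=\mathrm{Gal}(F(\mu_{p^\nu})/F)$ is cyclic. Let $M=\Z/p^\nu(j)$, and let $C$ be the kernel of the natural surjection $P=\bigoplus_{H\leq G}\bigoplus_{u\in M^H}\Z[G/H]\to M$. Then $H^1(H,C)=0$ for all $H\leq G$. By the theorem of Endo and Miyata (\cite{em}), $C$ is a direct summand of a permutation lattice. For any field $E$ we have $H^k_{\text{\'et}}(E,\Z_{(p)}(k))=K_k^M(E)_{(p)}$ and $H^{k+1}_{\text{\'et}}(E,\Z_{(p)}(k))=0$. Thus $H_{\text{\'et}}^k(F,P\otimes\Z_{(p)}(k))$ maps onto $H^k(F,\Z/p^\nu(k+j))$. The latter group maps onto the elements in question.

(2) We may suppose that $k\geq1$ and that $G_\infty=\mathrm{Gal}(F_\infty/F)$ is infinite, since otherwise its order is prime to $p$. The kernel is then $H^1(G_\infty,M\otimes\Zi(j+1))$, where now $M=K_{k-1}^M(F_\infty)$. This vanishes for every discrete module $M$ (Tate's lemma). Indeed, one reduces to the case where $M$ is finitely generated, and then a generator of $G_\infty$ does not have $1$ as an eigenvalue on $M\otimes\Q_p(j+1)$.
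\end{proof}

Choose symbols $s_\alpha\in K^M_{k_\alpha}(F_\infty)$ which form a basis of $K_*^M(F_\infty)/p$. Multiplying the map of Proposition \ref{prop:cyc} (2) by these symbols gives a map
\begin{equation}\label{eq:wedge}
\bigvee_\alpha\Sigma^{k_\alpha}ku\to K(F_\infty)^\wedge .
\end{equation}
The motivic spectral sequence for $K_N(-;\Z/p^\nu)$ of a field has $E_2$-terms $H^k(-,\Z/p^\nu(k+j))$, where $k,j\geq0$ and $k+2j=N$. It is compatible with transfers and with multiplication by symbols (see \cite[VI.4]{weibel}, \cite{kahn:semi}). For $F_\infty$ and $\nu=1$, the classes $s_\alpha\beta^j$ represent a basis of the $E_2$-page. So \eqref{eq:wedge} is a $p$-adic equivalence, and projection onto its summands defines maps of spectra
\[
\xi_\alpha:K(F)\to K(F_\infty)^\wedge\to\Sigma^{k_\alpha}ku .
\]

\begin{prop}\label{prop:dec}
Let $y\in K_N(F;\Zi)$. Suppose that $d_0,d_1,\ldots$ are positive integers such that $d_j\xi_\alpha(y)=0$ whenever $k_\alpha=N-2j$. Then $y$ is a sum of elements $\tr_{E/F}(s\cdot\tilde u)$, where $E/F$ is finite, $s\in K^M_{N-2j}(E)$, $u\in H^0(E,\Zi(j))$ and $d_ju=0$.
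\end{prop}
\begin{proof}
Let $A_j$ be the subgroup generated by the $\tr_{E/F}(s\cdot\tilde u)$ with $E\subset F_\infty$ and $u\in H^0(E,\Zi(j))$ of any order. Such an element represents $\mathrm{cor}_{E/F}(s\cup u)$ in the spectral sequence with coefficients $\Zi$. By Lemma \ref{lem:kahn} (1) this spectral sequence degenerates, the steps of its filtration are the groups $A_0+\cdots+A_j$, and $A_j$ maps onto the $j$th quotient $H^{N-2j}(F,\Zi(N-j))$. By Lemma \ref{lem:kahn} (2), $K_N(F;\Zi)$ injects into $K_N(F_\infty;\Zi)$.

Let $B_j$ be the analogue of $A_j$ for $F_\infty$. The $s_\alpha$ generate $K_*^M(F_\infty)/p^\nu$ for all $\nu$, so $B_j$ is the contribution of the summands of \eqref{eq:wedge} with $k_\alpha=N-2j$. Hence the sum of the $B_j$ is direct. The restriction of $\tr_{E/F}(s\cdot\tilde u)$ to $F_\infty$ is the sum of the conjugates of $s\cdot\tilde u$, so $A_j$ maps into $B_j$. Therefore $K_N(F;\Zi)=\bigoplus_jA_j$ and $A_j\cong H^{N-2j}(F,\Zi(N-j))$.

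Write $y=\sum y_j$ with $y_j\in A_j$. The hypothesis says that $d_jy_j=0$, and the result follows from Lemma \ref{lem:kahn} (1).
\end{proof}

\section{The subgroups $D_n^m(F)$}\label{sec:D}

Let $F$ be admissible and let $n\geq2$. We define $D_n^m(F)\subset K_n(F)\{p\}$ to be the subgroup generated by the elements
\[
\tr_{E/F}\left(\{a_1,\ldots,a_k\}\cdot\partial\tilde u\right),\qquad k\geq0,\quad j\geq1,\quad k+2j-1=n,
\]
where $E/F$ is finite, $a_i\in E^\times$, and $u\in H^0(E,\Zi(j))$ is killed by both $m!$ and $p^{\fl{j/(p-1)}}$.

\begin{thm}\label{thm:main}
Let $F$ be an admissible field and let $n\geq2$. Then
\[
D_n^{\fl{n/2}}(F)\subset\Ker(h_n)\{p\}\subset D_n^{\cl{n/2}}(F).
\]
The first inclusion is an equality if $2p\nmid n+1$. More generally, it is an equality if
\begin{equation}\label{eq:hyp}
\mathrm{Hom}(K_{(n+1)/p^a}(F),\Z_p)=0\quad\text{for all $a\geq1$ such that $2p^a\mid n+1$.}
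\end{equation}
\end{thm}

\begin{thm}\label{thm:ring}
Let $R$ be a number field or its ring of integers, let $n\geq2$ and let $p$ be odd. An element $x\in K_n(R)\{p\}$ has trivial image in $H_n(\GL(R),\Z)$ if and only if $\fl{n/2}!\cdot x=0$.
\end{thm}

For example, $K_{11}(\Z)\{3\}\cong\Z/9$ has image of order $3$ in homology. The elements of order $37$ in $K_{62}(\Z)$ survive, while those in $K_{134}(\Z)$ do not.

\begin{cor}
If $F$ is a field containing $\sqrt{-1}$, then $\Ker(h_4)=\{x\in K_4(F)\mid 2x=0\}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} the kernel is killed by $2$. Conversely, take $p=2$; we may assume that $F$ has characteristic different from $2$. If $2x=0$ then $x=\partial y$ for some $y\in K_5(F;\Z/2^\infty)$ with $2y=0$. Apply Proposition \ref{prop:dec} with all $d_j=2$. Since $\partial$ kills the terms with $j=0$, we get $x\in D_4^2(F)$.
\end{proof}

\begin{rem}
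Some hypothesis such as \eqref{eq:hyp} is necessary. Let $F=\C(s,t)$ and $n=2p-1$, so that $D_n^{\fl{n/2}}(F)=0$. Let $\alpha_1$ be the stable homotopy class of order $p$ in degree $2p-3$. It is nonzero in $K_{2p-3}(\C)$, and taking two residues shows that $\alpha_1\cdot\{s,t\}\neq0$. This element comes from $\pi_{2p-1}$ of $\Omega^\infty\Sigma^\infty S^2$, whose first $p$-local $k$-invariant is $\iota^p\in H^{2p}(\CP^\infty,\Z/p)$. Since $\iota^p$ is nonzero on $H_{2p}(\CP^\infty,\Z)$, the Hurewicz image is zero. For $p=2$ this is the element $\{-1,s,t\}$ of Suslin's kernel.
\end{rem}

We first establish the upper bounds.

\begin{prop}\label{prop:upper}
We have $\Ker(h_n)\{p\}\subset D_n^{\cl{n/2}}(F)$. If \eqref{eq:hyp} holds, then $\Ker(h_n)\{p\}\subset D_n^{\fl{n/2}}(F)$.
\end{prop}
\begin{proof}
Let $X=B\GL(F)^+$ and let $x\in\Ker(h_n)\{p\}$. Write $x=\partial y$ with $y\in K_{n+1}(F;\Zi)$. The Hurewicz image $h(y)\in H_{n+1}(X,\Zi)$ has trivial Bockstein, so it is the image of some $w\in H_{n+1}(X,\Q)$. By the Milnor--Moore theorem, $w$ is the sum of a decomposable class and a class from $K_{n+1}(F)\otimes\Q$. Subtracting the image of the latter from $y$ does not change $x$. So we may assume that $w$ is decomposable. Then $c(h(y))=0$ for every $c\in H^{n+1}(X,\Z_p)$ which is primitive in $H^{n+1}(X,\Q_p)$.

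Take for $c$ the pullbacks along $\xi_\alpha$ of the classes of Lemma \ref{lem:classes}, where $k_\alpha=n+1-2j$. We find that $\xi_\alpha(y)$ is killed by $p^{\fl{j/(p-1)}}$ and by $\cl{n/2}!$. Now apply Proposition \ref{prop:dec}, and then $\partial$. This gives $x\in D_n^{\cl{n/2}}(F)$.

For the second statement we may suppose that $n+1=2m$, so that $k_\alpha$ is even. Pull back the classes $s_i$ and $\theta_i$ to $X$ along $\xi_\alpha$ and $ku\to KU$. If $a\geq1$ and $p^a\mid m$, then $s_{m/p^a}$ is primitive, and it vanishes on homotopy by \eqref{eq:hyp}. Hence it is zero in $H^*(X,\Q_p)$. By \eqref{eq:theta} and descending induction on $a$, so is $\theta_{m/p^a}$. Thus $\theta_m=\pm s_m/m$ is primitive in $H^*(X,\Q_p)$. Taking $c=\theta_m$ shows that $\xi_\alpha(y)$ is killed by $(m-1)!=\fl{n/2}!$, and we conclude as before.
\end{proof}

\section{The Bott element in homology}\label{sec:bott}

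A sum of maps into an $H$-space need not induce the sum of the maps on homology. We will show that one may nevertheless calculate as if it did, when the aim is to prove that a spherical class vanishes.

Let $Y$ range over the finite products of spaces $\CP^N$, $1\leq N\leq\infty$. For a spectrum $Z$ and $m\geq1$, let $Q_m(Z)$ be the quotient of
\[
\bigoplus_Y\tilde Z^0(Y)\otimes H_{2m}(Y,\Z)
\]
by the relations $\varphi^*\xi\otimes c=\xi\otimes\varphi_*c$, for all based maps $\varphi:Y'\to Y$. This is an additive functor of $Z$. Since each $Y$ is simply connected, $Q_m$ inverts maps which are isomorphisms on $\pi_i$ for all $i\geq2$. For $x\in\pi_{2m}Z$ we put
\[
\sph{x}=\kappa^*x\otimes[(\CP^1)^m]\in Q_m(Z),
\]
where $\kappa:(\CP^1)^m\to S^{2m}$ is the collapse map. For $x\in\pi_{2m+1}Z=\pi_{2m}\Sigma^{-1}Z$, the same formula defines $\sph{x}\in Q_m(\Sigma^{-1}Z)$.

\begin{lem}\label{lem:witt}
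Let $I$ be an ideal in a polynomial ring $P$ over $\Z_{(p)}$. Let $w\in P\otimes\Q$ be a $\Z$-linear combination of coefficients of series $\log\rho$, where each $\rho\in P[[t_1,\ldots,t_s]]$ has constant term $1$ and all other coefficients in $I$. If $w\in P$, then $w\in I$.
\end{lem}
\begin{proof}
Let $L$ be the set of finite sums $\sum_{i=0}^bz_i^{p^i}/p^i$ with $z_i\in I$. Such a sum is $p^{-b}$ times the last ghost component of the Witt vector $(z_b,\ldots,z_0)$. The Witt vectors with entries in $I$ form an additive group, and hence so does $L$. Each $\rho$ factors as $\prod_a\mathrm{E}(z_at^a)$, where $a$ runs over the nonzero multi-indices and $z_a\in I$. So the coefficients of $\log\rho$ lie in $L$, and $w=\sum_{i=0}^bz_i^{p^i}/p^i$ for some $z_i\in I$.

Suppose that $b\geq1$. Multiplying by $p^b$ gives $z_b^{p^b}\in pP$, whence $z_b\in pP$. As $p^b-1\geq b$, it follows that $z_b^{p^b}/p^b\in z_bP\subset I$. Subtract this term and use induction on $b$.
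\end{proof}

\begin{prop}\label{prop:crit}
Let $x\in\pi_nZ$, $n\geq2$. If $\sph{x}=0$, then $x$ has trivial Hurewicz image in $H_n(\Omega_0^\infty Z,\Z_{(p)})$.
\end{prop}
\begin{proof}
Let $X=\Omega_0^\infty Z$. If $n=2m+1$, the classes $\xi$ are maps $\Sigma Y\to X$. Since $\Sigma Y$ is a suspension, $\xi\otimes c\mapsto\xi_*(\Sigma c)$ is a well-defined homomorphism $Q_m(\Sigma^{-1}Z)\to H_n(X,\Z)$. It sends $\sph{x}$ to $h(x)$.

Let $n=2m$. For each $Y$ and each $\xi\in\tilde Z^0(Y)$, take a copy of $\tilde H_*(Y,\Z_{(p)})$, and write its elements as $(\xi,c)$. Let $P$ be the symmetric algebra on the sum of these copies. Let $\epsilon$ be the ring homomorphism from $P$ to the Pontryagin ring $H_{\mathrm{even}}(X,\Z_{(p)})$ given by $(\xi,c)\mapsto\xi_*c$, and let $I=\Ker(\epsilon)$. Let $t^a$ run over the monomial basis of $H^*(Y)$, with dual basis $\gamma_a$, and put
\[
B_\xi=1+\sum_{a\neq0}(\xi,\gamma_a)t^a\in H^*(Y,P).
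\]
Then $\epsilon(B_{\xi+\eta})=\epsilon(B_\xi)\epsilon(B_\eta)$ and $\epsilon(B_{\varphi^*\xi})=\varphi^*\epsilon(B_\xi)$. Therefore the nonconstant coefficients of the series
\begin{equation}\label{eq:rho}
B_{\xi+\eta}B_\xi^{-1}B_\eta^{-1},\qquad B_{\varphi^*\xi}(\varphi^*B_\xi)^{-1}
\end{equation}
lie in $I$.

By hypothesis, $(\kappa^*x,[(\CP^1)^m])$ is a finite sum of elements of the forms $(\xi+\eta,c)-(\xi,c)-(\eta,c)$ and $(\varphi^*\xi,c)-(\xi,\varphi_*c)$, with $c$ integral. Apply the linear map which sends $(\xi,c)$ to the value of $\log B_\xi$ on $c$. We conclude that the coefficient $w$ of $t_1\cdots t_m$ in $\log B_{\kappa^*x}$ is a $\Z$-linear combination of coefficients of logarithms of the series \eqref{eq:rho}. (A series in truncated variables may be lifted to a power series with the same coefficients. This does not alter the relevant coefficients of its logarithm.)

On the other hand,
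\[
w=\sum_{\{S_1,\ldots,S_r\}}(-1)^{r-1}(r-1)!\,(\kappa^*x,\gamma_{S_1})\cdots(\kappa^*x,\gamma_{S_r}),
\]
where the sum is over the partitions of $\{1,\ldots,m\}$ into nonempty sets. So $w\in P$, and $w\in I$ by Lemma \ref{lem:witt}. But $\kappa_*\gamma_S=0$ for every proper nonempty subset $S$, so $\epsilon(w)=h(x)$.
\end{proof}

\begin{cor}\label{cor:crit}
Let $Z$ be a connective spectrum with finitely generated homotopy groups, and let $x\in\pi_n(Z)\{p\}$, $n\geq2$. If the image $\hat x\in\pi_nZ^\wedge$ satisfies $\sph{\hat x}=0$, then $h(x)=0$ in $H_n(\Omega_0^\infty Z,\Z)$.
\end{cor}
\begin{proof}
The space $\Omega_0^\infty Z^\wedge$ is the $p$-completion of $\Omega_0^\infty Z$. So by Proposition \ref{prop:crit}, $h(x)$ vanishes with $\Z/p^\nu$-coefficients for every $\nu$. Since it is a $p$-primary element of a finitely generated group, it is zero.
\end{proof}

Now let $Q_{m,c}=Q_m(\Sigma^{2c}ku)$, for $m\geq1$ and $c\in\Z$. External products make the sum of these groups a commutative $\Z_p[\beta]$-algebra without unit, where $\beta$ lowers $c$ by $1$. Let $z\in\widetilde{ku}^2(\CP^\infty)$ be the orientation, so that $\beta z=\mathcal L-1$ for the universal line bundle $\mathcal L$. For $i\geq1$ put
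\[
b_i=z\otimes\gamma_i\in Q_{i,1}.
\]
If $m=c+j$, then $\beta^j\in\pi_{2m}\Sigma^{2c}ku$ satisfies $\sph{\beta^j}=\beta^jb_1^m$.

The multiplication of $\CP^\infty$ pulls $z$ back to $z_1+z_2+\beta z_1z_2$, and its Pontryagin product is $\gamma_i\gamma_l=\binom{i+l}{i}\gamma_{i+l}$. Both projections kill $\gamma_i\times\gamma_l$ when $i,l\geq1$. Hence
\begin{equation}\label{eq:pont}
\beta b_ib_l=\binom{i+l}{i}b_{i+l},\qquad\text{and so}\qquad\beta^{i-1}b_1^i=i!\,b_i .
\end{equation}
Let $[a]$ denote the $a$th power map of $(\CP^\infty)^s$. It acts on $H_{2m}$ as $a^m$. We have $\psi(z)=q^{-1}[q]^*z$, and so $\psi(b_i)=q^{i-1}b_i$. Note also that $ku^*((\CP^\infty)^s)$ has no $\beta$-torsion, so that $f$ can be computed there as $(\psi-1)/\beta$.

\begin{lem}\label{lem:laz}
We have $f(b_1)=0$. If $M>1$ is a power of $p$, then there exists $w_M\in Q_{M,2}$ such that
\[
\beta w_M=pb_M,\qquad\frac{M!}{p}\,w_M=\beta^{M-2}b_1^M,\qquad f(b_M)=\frac{q^{M-1}-1}{p}\,w_M .
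\]
\end{lem}
\begin{proof}
Let $b(t)=\sum_{i\geq1}b_it^i$. By \eqref{eq:pont}, $b(t+t')=b(t)+b(t')+\beta b(t)b(t')$. Thus $b(t+t')b(t'')+b(t)b(t')$ is symmetric in $t,t',t''$. In other words, the part $g_M(t,t')$ of degree $M$ in $b(t)b(t')$ is a symmetric $2$-cocycle. Lazard's lemma (\cite{lazard}) classifies such cocycles with coefficients in any abelian group. For $M>1$ a power of $p$, it gives
\[
g_M(t,t')=\frac{(t+t')^M-t^M-t'^M}{p}\,w_M
\]
for some $w_M$. The integer coefficients of this polynomial have greatest common divisor $1$, so \eqref{eq:pont} yields $\beta w_M=pb_M$. The coefficient of $tt'^{M-1}$ gives $b_1b_{M-1}=(M/p)w_M$. Multiplying by $(M-1)!$ proves the second formula.

Finally, $[a+1]^*z=[a]^*z+z+\beta z\cdot[a]^*z$, whence $f(z)=q^{-1}\sum_{a=1}^{q-1}z\cdot[a]^*z$. Therefore $f(b_M)=q^{-1}\sum_{a=1}^{q-1}g_M(1,a)$. This is $0$ for $M=1$. Otherwise the sum telescopes, and we obtain $q^{-1}p^{-1}(q^M-q)w_M$.
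\end{proof}

\begin{prop}\label{prop:J}
Suppose that $q\equiv1\pmod4$ if $p=2$. Let $n=k+2j-1\geq2$, with $k\geq0$ and $j\geq1$. If $x\in\pi_n\Sigma^kJ_q$ is killed by both $\fl{n/2}!$ and $p^{\fl{j/(p-1)}}$, then $\sph{x}=0$.
\end{prop}
\begin{proof}
Let $m=\fl{n/2}$ and $c=m-j$. We may assume that $x$ has order $p^\nu>1$. Then $p^\nu$ divides $q^j-1$, and $x$ is the image of a multiple of $p^{-\nu}(q^j-1)\beta^{j-1}$. For either parity of $n$, the group containing $\sph{x}$ is $Q_m(\Sigma^{2c+1}J_q)$, and the composite
\[
Q_{m,c}\xrightarrow{\ f\ }Q_{m,c+1}\longrightarrow Q_m(\Sigma^{2c+1}J_q)
\]
is zero. So it suffices to show that
\begin{equation}\label{eq:goal}
p^{-\nu}(q^j-1)\beta^{j-1}b_1^m\in f(Q_{m,c}).
\end{equation}

Start from the partition $m=1+\cdots+1$, and repeatedly merge $p$ equal parts into one. Each step lowers the number of parts by $p-1$, and raises by $1$ the $p$-adic valuation of the product of their factorials. The process stops at the base $p$ expansion of $m$, where this valuation equals that of $m!$. Since $p^\nu\mid m!$, we can carry out $\nu$ steps. We obtain $m=m_1+\cdots+m_s$, where each $m_i$ is a power of $p$, $m_1>1$, $\prod m_i!$ is a $p$-adic unit times $p^\nu$, and
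\[
s-c=j-\nu(p-1)\geq0 .
\]
Let $B=b_{m_1}\cdots b_{m_s}$.

Suppose first that $s>c$. For $\eta=\beta^{s-c-1}z_1\cdots z_s$ we have $f(\beta\eta)=q\psi(\eta)-\eta=q^{-c}[q]^*\eta-\eta$. Hence
\[
f(\beta^{s-c}B)=(q^j-1)\beta^{s-c-1}B .
\]
By \eqref{eq:pont}, $(\prod m_i!)\beta^{s-c-1}B=\beta^{j-1}b_1^m$. This proves \eqref{eq:goal}.

Suppose now that $s=c$, so that $j=\nu(p-1)$. For each $i$ with $m_i>1$, let $W_i$ be obtained from $B$ by replacing the $i$th factor by $w_{m_i}$. Let $e_i=\sum_{l\leq i}(m_l-1)$, so that $e_0=0$ and $e_s=j$. We have
\[
f(z_1\cdots z_s)=\sum_i\psi(z_1\cdots z_{i-1})f(z_i)z_{i+1}\cdots z_s .
\]
By Lemma \ref{lem:laz} it follows that
\[
f(B)=\sum_{m_i>1}\frac{q^{e_i}-q^{e_{i-1}}}{p}\,W_i .
\]
We claim that this sum equals $p^{-1}(q^j-1)W_1$. Since $pw_Mb_{M'}=\beta w_Mw_{M'}=pb_Mw_{M'}$, we have $pW_i=pW_1$ for all $i$. If $p^2\mid q^{p-1}-1$, then all the coefficients are divisible by $p$, and the claim follows. Otherwise $p$ is odd, and the valuation of $q^j-1$ is $1+v_p(\nu)$. As this is at least $\nu$, we must have $\nu=1$. The sum then has a single term, and the claim holds again.

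Finally, $p^{-1}(\prod m_i!)W_1=\beta^{j-1}b_1^m$ by \eqref{eq:pont} and Lemma \ref{lem:laz}. Together with the claim, this gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:upper}, it remains to show that $h_n$ kills each generator $\tr_{E/F}(\{a_1,\ldots,a_k\}\cdot\partial\tilde u)$ of $D_n^{\fl{n/2}}(F)$. For suitable $\Gamma$, multiplication by the symbol followed by the transfer is a map of spectra
\[
\Sigma^kK(R_\Gamma)\to K(E)\to K(F).
\]
Our generator is the image of an element $x\in\pi_n\Sigma^kK(R_\Gamma)$ of the same order as $u$. By Proposition \ref{prop:cyc} (3), $\hat x$ comes from an element of $\pi_n\Sigma^kJ_q$ of that order. So $\sph{\hat x}=0$ by Proposition \ref{prop:J}. The $K$-groups of $R_\Gamma$ are finitely generated, by Quillen's theorem. Thus $h(x)=0$ by Corollary \ref{cor:crit}, and the result follows by naturality.
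\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Let $F$ be the number field and let $m=\fl{n/2}$. The groups $K_{2i}(F)$, $i\geq1$, are torsion, so \eqref{eq:hyp} holds. Moreover $K_n(\mathcal O_F)\to K_n(F)$ is injective (\cite[V.6.8]{weibel}). So Proposition \ref{prop:upper} shows that $h_n(x)=0$ implies $m!\cdot x=0$. From now on we assume that $m!\cdot x=0$.

Let $R=F$. Write $x=\partial y$ with $m!\cdot y=0$. Since $p$ is odd, $F_\infty$ has $p$-cohomological dimension at most $2$, so all $k_\alpha\leq2$. If $k_\alpha=n+1-2j$, then $j\geq m$ and hence $v_p(m!)\leq j/(p-1)$. Proposition \ref{prop:dec} now gives $x\in D_n^m(F)$, and Theorem \ref{thm:main} applies.

Let $R=\mathcal O_F$ and $Z=L_{K(1)}K(\mathcal O_F[1/p])$. By localization and the Quillen--Lichtenbaum theorem, $K(\mathcal O_F)^\wedge\to Z$ is an isomorphism on $\pi_i$ for $i\geq2$. By Corollary \ref{cor:crit} it therefore suffices to prove that $\sph{x}=0$ when $x$ is regarded as an element of $\pi_nZ$. Let $\Gamma=\mathrm{Gal}(F_\infty/F)$.

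If $n=2j-1$, then $K_n(\mathcal O_F)\{p\}\cong\Zi(j)^\Gamma$ (\cite[VI.8]{weibel}). By Proposition \ref{prop:cyc}, this is the isomorphic image of $\pi_nJ_q$. As $m<j$, Proposition \ref{prop:J} applies with $k=0$.

Finally let $n=2m$, and let $\mathfrak p$ and $Z'$ be as in Theorem \ref{thm:dm}. Such a prime exists by Chebotarev's theorem. The group $\pi_{2m}L_{K(1)}K(\mathcal O_F/\mathfrak p)$ is zero, and the torsion of $\pi_{2m+1}Z$ maps onto $\pi_{2m+1}L_{K(1)}K(\mathcal O_F/\mathfrak p)\cong\Zi(m+1)^\Gamma$. So $\pi_{2m}Z'\cong\pi_{2m}Z$, and we may regard $x$ as an element of $\pi_{2m}Z'$.

A finite set of generators of $KU^1(Z')$ defines a map $Z'\to\Sigma A$, where $A$ is a finite wedge of copies of $KU$. Complete it to a cofibre sequence
\[
A\xrightarrow{\ g\ }A'\xrightarrow{\ \delta\ }Z'\to\Sigma A .
\]
By Theorem \ref{thm:dm}, $KU^1(A')=0$ and $KU^0(A')$ is finitely generated and projective. So $A'$ maps to a retract of a finite wedge $A''$ of copies of $KU$ by a $KU^*$-isomorphism. This map is an equivalence, since both spectra are $K(1)$-local. Regard $g$ as a map to $A''$, that is, as a matrix over $\Lambda$. Since $\pi_{2m}\Sigma A=0$, we can write $x=\delta(x')$. Then $m!\cdot x'=g(y)$ for some $y\in\pi_{2m}A$.

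Let $e=(\mathcal L-1)\otimes\gamma_m\in Q_m(KU)$. By \eqref{eq:pont}, $\sph{\beta^m}=m!\,e$. For positive integers $a$ prime to $p$ we have $\psi^a(\mathcal L-1)=[a]^*(\mathcal L-1)$, and so $\psi^ae=a^me$. The $\Z_p$-linear combinations of these $\psi^a$ are dense in $\Lambda$. Hence any $\lambda\in\Lambda$ agrees with such a combination on the finitely generated $\Z_p$-module $\widetilde{KU}^0(\CP^m)\oplus\pi_{2m}KU$. It follows that $\lambda$ multiplies $e$ by the same scalar as it multiplies $\beta^m$.

Now write $x'$ and $y$ as vectors over $\Z_p$, using the generator $\beta^m$. In $Q_m(A'')$ we obtain
\[
\sph{x'}=m!\,x'\cdot e=g(y)\cdot e=g(y\cdot e).
\]
Apply the retraction $A''\to A'$ and then $\delta$. Since $\delta g=0$, this gives $\sph{x}=0$.
\end{proof}

\end{document}
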